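\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\XOR}{\mathsf{XOR}}
\newcommand{\row}{\mathsf{row}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\eps}{\varepsilon}

\title{Parallel Repetition for $3$-Player $\XOR$ Games\\
via a Two-Dimensional Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $3$-$\XOR$ game $\cG$ is given by a distribution $\mu$ over triples of
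questions and a target function $t$ with values in a finite Abelian group. Each
of three players sees one question and names a group element, and they win if
the three elements add up to the target. Bhangale, Braverman, Khot, Liu and
Minzer proved that $\val(\cG^{\otimes n})\le 2^{-cn}$ whenever $\val(\cG)<1$ and
$\mu$ has no nontrivial embedding into $(\Z,+)$.

We give a short, self-contained proof of this theorem, with an explicit constant
$c>0$ that depends only on $\mu$. Jensen's inequality shows that a large winning
set contains a certain pair of two-dimensional grids, and a telescoping sum
turns the answers on these grids into a perfect strategy for $\cG$. The proof
needs no Fourier analysis, additive combinatorics, operator theory or Ramsey
theory.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A $k$-player game $\cG$ is played between a verifier and $k$ players who cannot
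communicate. The verifier draws a $k$-tuple of questions from a known
distribution, hands one question to each player, and decides from the questions
and the answers whether to accept. The \emph{value} $\val(\cG)$ is the largest
acceptance probability the players can achieve. In the \emph{$n$-fold parallel
repetition} $\cG^{\otimes n}$, the verifier draws $n$ independent tuples, each
player receives all $n$ of their questions at once, and all $n$ copies must be
won.

For two players, Raz~\cite{Raz98} proved that $\val(\cG)<1$ forces
$\val(\cG^{\otimes n})$ to decay exponentially; see also~\cite{Hol09,DS14}. For
three or more players, the only general bound was for a long time the very slow
one of Verbitsky~\cite{Ver96}. Dinur, Harsha, Venkat and Yuen~\cite{DHVY17}
obtained exponential decay for connected games, and singled out the GHZ game as
an obstacle to their method. For that game, Holmgren and Raz~\cite{HR20} proved
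polynomial decay, and Braverman, Khot and Minzer~\cite{BKM23} proved exponential
decay. Bhangale, Braverman, Khot, Liu and Minzer~\cite{BBKLM25} extended the
latter result to every $3$-$\XOR$ game whose question distribution has no
$\Z$-embeddings.

Two more general theorems appeared in 2026. Braverman and Minzer~\cite{BM26}
proved exponential decay for all $k$-player $\XOR$ games. Gemini~\cite{Gem26}
then proved it for all multiplayer games, and Mittal~\cite{Mit26} gave a short
exposition of that theorem based on the Hales--Jewett theorem.

The purpose of this paper is to prove the theorem of~\cite{BBKLM25} as simply as
possible.

\subsection{$\XOR$ Games, $\Z$-Embeddings and Pairwise-Connectivity}

Let $\Sigma_1,\Sigma_2,\Sigma_3$ be finite alphabets, let $\mu$ be a
distribution on $\Sigma_1\times\Sigma_2\times\Sigma_3$ with support $S$, and let
$t\colon S\to\cA$ be a function into a finite Abelian group. Subscripts will
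refer to players and superscripts to repetitions. Thus, if
$x=(x^1,\dots,x^n)\in S^n$, then player $j$ receives $x_j=(x^1_j,\dots,x^n_j)$.
A strategy for the $n$-fold repetition of the $3$-$\XOR$ game $\cG=(\mu,t)$
consists of three maps $f_j\colon\Sigma_j^n\to\cA^n$, and its \emph{winning set}
is
\begin{equation}
\label{eq:W}
W=\bigl\{x\in S^n : f_1(x_1)^i+f_2(x_2)^i+f_3(x_3)^i=t(x^i)
\text{ for } i=1,\dots,n\bigr\}.
\end{equation}
The value $\val(\cG^{\otimes n})$ is the maximum of $\mu^{\otimes n}(W)$ over
all strategies. In particular, $\val(\cG)=1$ exactly when there are maps
$g_j\colon\Sigma_j\to\cA$ with $g_1(s_1)+g_2(s_2)+g_3(s_3)=t(s)$ for all
$s\in S$.

\begin{definition}[$\Z$-embeddings]
A \emph{$\Z$-embedding} of $\mu$ is a triple of maps
$\sigma_j\colon\Sigma_j\to\Z$ with
$\sigma_1(s_1)+\sigma_2(s_2)+\sigma_3(s_3)=0$ for all $s\in S$. The distribution
\emph{has no $\Z$-embeddings} if this forces all three maps to be constant.
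\end{definition}

\begin{definition}[Pairwise-connectivity]
For distinct players $a,b$, an \emph{$\{a,b\}$-walk} is a sequence of elements
of $S$ in which any two consecutive triples agree in entry $a$ or in entry $b$.
The distribution $\mu$ is \emph{pairwise-connected} if, for each of the three
pairs $\{a,b\}$, any two elements of $S$ are joined by an $\{a,b\}$-walk.
\end{definition}

The absence of $\Z$-embeddings enters only through the following observation
from~\cite{BBKLM25}.

\begin{lemma}
\label{lem:connected}
A distribution with no $\Z$-embeddings is pairwise-connected.
\end{lemma}

\begin{proof}
Let $C\subseteq S$ be the set of triples reachable by $\{a,b\}$-walks from a
given one. Let $\sigma_a$ be the indicator of $\{s_a:s\in C\}$, let $\sigma_b$
be minus the indicator of $\{s_b:s\in C\}$, and let the third map be zero. For
every $s\in S$ we have $\sigma_a(s_a)=1_C(s)=-\sigma_b(s_b)$, so this is a
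$\Z$-embedding. Hence $\sigma_a$ is constant, and $C=S$.
\end{proof}

\subsection{The Main Result}

Throughout the paper we write
\[
m=|S|,\qquad L=m(3m+1),\qquad \alpha=\min_{s\in S}\mu(s).
\]

\begin{theorem}
\label{thm:main}
Let $\cG=(\mu,t)$ be a $3$-$\XOR$ game with $\val(\cG)<1$. Suppose that $\mu$
has no $\Z$-embeddings or, more generally, that $\mu$ is pairwise-connected.
Then for every $n\ge1$,
\[
\val(\cG^{\otimes n})\le e^{-cn}\le 2^{-cn},
\qquad\text{where}\quad c=\frac{\alpha^{2L^2}}{2L^2}.
\]
\end{theorem}

This contains the main theorem of~\cite{BBKLM25}. The constant depends neither
on the target $t$ nor on the group $\cA$.

\subsection{Discussion of Earlier Proofs}
\label{sec:discussion}

The proof in~\cite{BBKLM25} has two cases, according to whether the game can be
won with complex phases as answers. Both use an induction on $n$ through
singular value decompositions, and one also uses the Balog--Szemer\'edi--Gowers
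theorem. The proof in~\cite{BM26} passes to a game with twice as many players,
rules out a perfect commuting-operator strategy for it, extracts a contradictory
word in a product of free groups, and converts that word into a sequence of
Cauchy--Schwarz steps.

The simplest earlier proof we know, and the closest to ours, is the one
in~\cite{Mit26}. We share its outline: make conditionally independent copies of
the questions until some configuration of positive probability cannot be won.
Such copying also appears in~\cite{HHR16,BM26}. Three more specific devices that
we use are found in~\cite{Mit26}: iterating the copying procedure to form a
grid, labelling the grid along a single axis, and gluing grids that are labelled
along different axes. There, the answers are made consistent by an induction
with one round for each player--question pair. Each round builds a grid over the
outcome of the previous round, with a Hales--Jewett number as its dimension.
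(We know~\cite{Gem26} only through~\cite{Mit26}, which reports that it avoids
the Hales--Jewett theorem and gives better rates, while the exposition aims at
the simplest proof.)

What is new here is that \emph{one round in dimension two} suffices, over an
explicit graph with $O(m^2)$ vertices. A single telescoping identity
(Lemma~\ref{lem:extract}) replaces both the Ramsey argument and the induction
over questions. The price is generality: the identity needs three players, an
$\XOR$ predicate and pairwise-connectivity, so we do not recover the broader
theorems of~\cite{BM26,Gem26}.

The other ingredients also have precedents. Our alternating paths are those of
the path trick in~\cite{BKM-II,BBKLM25}. The estimate in
Section~\ref{sec:sampling} is a form of Sidorenko's inequality for
trees~\cite{Sid93}, proved by the logarithmic method of Li and
Szegedy~\cite{LS11}. Kim, Lee and Lee~\cite{KLL16} treat Cartesian products of
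graphs by passing to a space of homomorphisms, as we do. Finally, the
cancellation in Lemma~\ref{lem:extract} is similar in spirit to the commutator
arguments of Bene Watts and Helton~\cite{BH20} for entangled $3$-$\XOR$ games.

\section{Overview of the Proof of Theorem~\ref{thm:main}}
\label{sec:overview}

\paragraph{Step 1: Spreading the questions over a graph.}
We place the elements of $S$ at distant vertices of a fixed graph $T$ whose
edges are colored by the players. An edge of color $j$ demands that player $j$
receive the same question at both ends. Pairwise-connectivity lets us extend the
placement to a labelling $\phi$ of all of $T$ that meets these demands. The grid
of pairs $(u,v)$ of vertices then has two natural labellings, $\phi(u)$ and
$\phi(v)$.

\paragraph{Step 2: Finding two grids in the winning set.}
We sample two grids of questions for $\cG^{\otimes n}$, glued at positions where
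the two natural labellings give a player the same question. If a strategy wins
with probability $\eps$, then it wins everywhere on both grids with probability
at least $\eps^{2L^2}$. On the other hand, with all but exponentially small
probability, some repetition $i$ shows $\phi(u)$ on the first grid and $\phi(v)$
on the second. Unless $\eps$ is exponentially small, both events can occur
together.

\paragraph{Step 3: Subtracting the answers.}
Let $d_j(u,v)$ be the difference between player $j$'s $i$-th answers on the two
grids. The sum $d_1+d_2+d_3$ equals $t(\phi(u))-t(\phi(v))$, so its mixed
differences vanish. A step of color $2$ in $u$ does not change $d_2$, and a step
of color $3$ in $v$ does not change $d_3$. The mixed difference of $d_1$ over
these two steps therefore vanishes too. Adding up such identities shows that one
column of $d_1,d_2,d_3$ is, up to a constant, a perfect strategy for $\cG$.

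\section{Preliminaries}
\label{sec:prelim}

By Lemma~\ref{lem:connected} we may assume from now on that $\mu$ is
pairwise-connected. Fix an element $s^*\in S$.

\subsection{The Graph $T$}

The graph $T$ is a subdivision of $K_{m,3}$ with edges colored by $\{1,2,3\}$.
It has one \emph{terminal} for each $s\in S$, which we also call $s$, and three
\emph{hubs} $o_{12},o_{13},o_{23}$. For every terminal $s$ and every pair $a<b$,
join $s$ to $o_{ab}$ by a path with $m$ edges, colored $a,b,a,b,\dots$ starting
from $s$. These paths are internally disjoint. Let $V$ be the vertex set of $T$.

The three paths that leave $s$ form the \emph{tripod} of $s$, a tree with $3m+1$
vertices. The $m$ tripods are colored identically and meet only in the hubs. For
any two colors, any two terminals are joined by a path that uses only those
colors.

\subsection{Arrays and Grids}

Let $\Omega\subseteq X_1\times X_2\times X_3$ be any finite set of triples. As
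with $S^n$, we view $\Omega^n$ as a set of triples in
$X_1^n\times X_2^n\times X_3^n$.

\begin{definition}[Arrays]
An \emph{array} over $\Omega$ is a map $z\colon V\to\Omega$ such that
$z(u)_j=z(u')_j$ whenever $uu'$ is an edge of color $j$. The set of arrays over
$\Omega$ is denoted by $T(\Omega)$.
\end{definition}

An array is itself a triple, whose $j$-th entry is $(z(u)_j)_{u\in V}$. With
this convention $T(\Omega^n)=T(\Omega)^n$ as sets of triples, and we can form
$T^2(\Omega)=T(T(\Omega))$. We call its elements \emph{grids} over $\Omega$.
Explicitly, a grid is a map $z\colon V\times V\to\Omega$ such that $z(u,v)_j$
does not change when either $u$ or $v$ moves along an edge of color $j$.

\begin{lemma}
\label{lem:phi}
There is an array $\phi\in T(S)$ with $\phi(s)=s$ for every terminal $s$.
\end{lemma}

\begin{proof}
Put $s^*$ on the hubs. To label the path from $s$ to $o_{ab}$, take a shortest
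$\{a,b\}$-walk from $s$ to $s^*$, and color each step by an entry in $\{a,b\}$
that it preserves. The walk has at most $m-1$ steps. Its colors alternate,
because two consecutive steps of the same color could be merged. Standing still
is a valid step of either color, so we may add one such step at the start if the
first color is $b$, and then add such steps at the end until there are $m$.
\end{proof}

We fix such an array $\phi$.

\section{Gluing Two Grids: The Reduction}
\label{sec:reduction}

In this section we derive Theorem~\ref{thm:main} from two lemmas, which are
proved in Sections~\ref{sec:sampling} and~\ref{sec:extract}.

\begin{lemma}[Random arrays]
\label{lem:sampling}
To every distribution $\nu$ whose support is a finite set of triples $\Omega$,
one can assign a distribution $T\nu$ on $T(\Omega)$ so that the following hold.
\begin{enumerate}
\item[(a)] Every element of $T(\Omega)$ has probability at least
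$(\min_{\omega\in\Omega}\nu(\omega))^L$.
\item[(b)] $T(\nu^{\otimes n})=(T\nu)^{\otimes n}$ for all $n$.
\item[(c)] $(T\nu)(T(B))\ge\nu(B)^L$ for all $B\subseteq\Omega$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Extracting a strategy]
\label{lem:extract}
Suppose that $d_1,d_2,d_3\colon V\times V\to\cA$ satisfy the following.
\begin{enumerate}
\item[(i)] $d_j(u,v)$ does not change when either $u$ or $v$ moves along an edge
of color $j$.
\item[(ii)] $d_1(u,v)+d_2(u,v)+d_3(u,v)=t(\phi(u))-t(\phi(v))$ for all
$u,v\in V$.
\item[(iii)] $d_j(r,s)=0$ for all terminals $r,s$ with $r_j=s_j$.
\end{enumerate}
Then $\val(\cG)=1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a strategy $f_1,f_2,f_3$ for $\cG^{\otimes n}$ with winning set $W$, and let
$\eps=\mu^{\otimes n}(W)$. Let $Q=T(T\mu)$. Applying Lemma~\ref{lem:sampling}
twice, we see that $Q$ gives probability at least $\alpha^{L^2}$ to every grid
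over $S$, that $Q^{\otimes n}=T(T(\mu^{\otimes n}))$, and hence that
\[
Q^{\otimes n}(T^2(W))\ge\eps^{L^2}.
\]

For a grid $z$, let $\Delta(z)$ be the list of the entries $z(r,s)_j$, over all
players $j$ and all terminals $r,s$ with $r_j=s_j$. Sample $z\sim Q^{\otimes n}$,
and then sample $w\sim Q^{\otimes n}$ conditioned on $\Delta(w)=\Delta(z)$. Given
$\Delta(z)$, the grids $z$ and $w$ are independent and identically distributed.
By Jensen's inequality,
\begin{equation}
\label{eq:lower}
\Pr\bigl[z,w\in T^2(W)\bigr]
=\E\Bigl[\Pr\bigl[z\in T^2(W)\mid\Delta(z)\bigr]^2\Bigr]\ge\eps^{2L^2}.
\end{equation}

Define two grids over $S$ by $\row(u,v)=\phi(u)$ and $\col(u,v)=\phi(v)$. Since
$\phi$ fixes the terminals, $\Delta(\row)=\Delta(\col)$. The condition
$\Delta(w)=\Delta(z)$ acts on each repetition separately, so the pairs
$(z^i,w^i)$ for $i=1,\dots,n$ are independent. Each of them equals $(\row,\col)$
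with probability at least $Q(\row)Q(\col)\ge\alpha^{2L^2}$. Therefore
\begin{equation}
\label{eq:upper}
\Pr\bigl[(z^i,w^i)\ne(\row,\col)\text{ for all }i\bigr]
\le\exp\bigl(-\alpha^{2L^2}n\bigr).
\end{equation}

Suppose that $\eps>e^{-cn}$. Then the probability in~\eqref{eq:lower} exceeds
the one in~\eqref{eq:upper}. So there are grids $z,w$ over $W$ with
$\Delta(z)=\Delta(w)$, and an index $i$ with $(z^i,w^i)=(\row,\col)$. Set
\[
d_j(u,v)=f_j\bigl(z(u,v)_j\bigr)^i-f_j\bigl(w(u,v)_j\bigr)^i.
\]
Condition (i) of Lemma~\ref{lem:extract} holds because $z$ and $w$ are grids.
Condition (ii) follows from~\eqref{eq:W}, because $z(u,v)$ and $w(u,v)$ lie in
$W$ and their $i$-th coordinates are $\phi(u)$ and $\phi(v)$. Condition (iii)
holds because $\Delta(z)=\Delta(w)$. Hence $\val(\cG)=1$, a contradiction.
\end{proof}

\section{Random Arrays}
\label{sec:sampling}

This section proves Lemma~\ref{lem:sampling}.

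We first define a distribution $\lambda_\nu$ on labellings of a single tripod.
Draw the label of the terminal from $\nu$, and move outwards along the three
paths. When crossing an edge of color $j$ from $u$ to $u'$, draw $z(u')$ from
$\nu$ conditioned on $z(u')_j=z(u)_j$. Such a step preserves $\nu$, so every
label $z(u)$ has distribution $\nu$.

To sample from $T\nu$, draw the three hub labels from their joint distribution
under $\lambda_\nu$. Then label each of the $m$ tripods independently according
to $\lambda_\nu$, conditioned on these hub labels. The result is an array over
$\Omega$.

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
(a) Conditioning on an event does not decrease the probability of an outcome in
that event. Hence the restriction of a given array to any tripod has
$\lambda_\nu$-probability at least $(\min_\omega\nu(\omega))^{3m+1}$. For the
same reason, the probability of the array is at least the product of these $m$
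probabilities.

(b) Every conditioning in the construction acts on the $n$ coordinates
separately. So when we start from $\nu^{\otimes n}$, each step is performed
independently in each coordinate, with $\nu$ in place of $\nu^{\otimes n}$.

(c) Let $\beta=\nu(B)$, which we may assume is positive, and let $\pi$ be $\nu$
conditioned on $B$. Let $p$ be the probability under $\lambda_\nu$ that all
labels of the tripod lie in $B$. We first show that $p\ge\beta^{3m+1}$.

For $x\in\{\omega_j:\omega\in B\}$ put
$\rho_j(x)=1/\Pr_{\omega\sim\nu}[\omega\in B\mid\omega_j=x]$. Summing over these
$x$,
\begin{equation}
\label{eq:rho}
\E_{\omega\sim\pi}\bigl[\rho_j(\omega_j)\bigr]
=\sum_x\frac{\Pr_{\omega\sim\nu}[\omega_j=x]}{\beta}\le\frac1\beta.
\end{equation}
Comparing the two sampling procedures step by step, every
$z\in\supp(\lambda_\pi)$ satisfies
\[
\frac{\lambda_\pi(z)}{\lambda_\nu(z)}
=\frac1\beta\prod_{uu'}\rho_j\bigl(z(u)_j\bigr),
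\]
where the product is over the $3m$ edges of the tripod and $j$ is the color of
$uu'$. Under $\lambda_\pi$ each $z(u)$ has distribution $\pi$. By~\eqref{eq:rho}
and Jensen's inequality, each factor therefore has expected logarithm at most
$\log(1/\beta)$. Since $\lambda_\pi$ uses only labels from $B$, Jensen's
inequality now gives
\[
p\ge\E_{z\sim\lambda_\pi}\left[\frac{\lambda_\nu(z)}{\lambda_\pi(z)}\right]
\ge\exp\left(-\E_{z\sim\lambda_\pi}
\left[\log\frac{\lambda_\pi(z)}{\lambda_\nu(z)}\right]\right)
\ge\beta^{3m+1}.
\]
Finally, let $p(h)$ be the probability under $\lambda_\nu$ that all labels lie
in $B$, given that the hub labels are $h$. The $m$ tripods are independent given
$h$, so
\[
(T\nu)(T(B))=\E_h\bigl[p(h)^m\bigr]\ge p^m\ge\beta^L.\qedhere
\]
\end{proof}

\section{Mixed Differences}
\label{sec:extract}

It remains to prove Lemma~\ref{lem:extract}.

\begin{proof}[Proof of Lemma~\ref{lem:extract}]
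Fix a player $j$, and let $a,b$ be the other two. Let $r,s$ be terminals with
$r_j=s_j$. We claim that $d_j(r,s^*)=d_j(s,s^*)$.

Choose a path in $T$ from $r$ to $s$ with colors in $\{j,a\}$, and a path from
$s$ to $s^*$ with colors in $\{j,b\}$. (Either path may have no edges.) For a
step $u\to u'$ of the first path, a step $v\to v'$ of the second, and a function
$d\colon V\times V\to\cA$, write
\[
\square d=d(u,v)-d(u',v)-d(u,v')+d(u',v').
\]
If either step has color $j$, then $\square d_j=0$ by (i). Otherwise the steps
have colors $a$ and $b$, so $\square d_a=\square d_b=0$ by (i). By (ii) we have
$\square d_1+\square d_2+\square d_3=0$, and so again $\square d_j=0$.

The sum of $\square d_j$ over all pairs of steps telescopes, giving
\[
d_j(r,s)-d_j(s,s)-d_j(r,s^*)+d_j(s,s^*)=0.
\]
The first two terms vanish by (iii), which proves the claim.

Thus there are maps $g_j\colon\Sigma_j\to\cA$ with $d_j(s,s^*)=g_j(s_j)$ for all
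$s\in S$. By (ii),
\[
g_1(s_1)+g_2(s_2)+g_3(s_3)=t(s)-t(s^*)\qquad\text{for all }s\in S.
\]
Adding the constant $t(s^*)$ to $g_1$ gives a strategy that always wins $\cG$.
\end{proof}

\end{document}
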